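\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}
\title{Positivity of knots in $S^1\times S^2$ with lens space surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot in $S^1\times S^2$ with an L-space surgery is a closed spherical braid. Ni and Vafaee asked whether this braid is positive in some sense. We give an answer for lens space surgeries. If the braid has $w$ strands, then it and its inverse are each a product of $w-1$ positive half twists and some positive Dehn twists, and the Dehn twists have total weight $2w$. No such bound holds for general L-space surgeries. This failure produces tight, non-fillable contact structures on L-spaces that bound rational homology balls.

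The proof rests on a theorem about rationally fibered knots of any genus. If the contact structures that such a knot supports on $Y$ and on $-Y$ are both fillable, then surgery on the knot in the union of the two fillings is a rational ruled surface.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Knots in $S^3$ with L-space surgeries are fibered \cite{Ni} and, up to mirroring, strongly quasipositive \cite{Hed}. Ni and Vafaee \cite{NV} proved fiberedness for knots in $S^1\times S^2$. By a lemma of Baker, Buck and Lecuona \cite{BBL}, it follows that a knot in $S^1\times S^2$ with an L-space surgery is the closure of a spherical braid. Whether positivity also has a counterpart was left open in \cite[Question~6.7]{NV}.

\subsection{Positive factorizations of spherical braids}

Let $\Mod_w$ be the mapping class group of $S^2$ with $w\ge2$ marked points. A knot $L\subset S^1\times S^2$ which is a closed $w$-braid has a monodromy $\beta\in\Mod_w$, defined up to conjugacy. It permutes the marked points cyclically.

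\begin{defn}\label{def:weight}
If a simple closed curve has $m$ marked points on one side, with $1\le m\le w-1$, the Dehn twist about it has \emph{weight} $m(w-m)/(w-1)$. A \emph{positive factorization} of $\beta$ expresses it as a product, in any order, of exactly $w-1$ positive half twists and any number of positive Dehn twists. The weight of the factorization is the sum of the weights of its Dehn twists. We write $\|\beta\|$ for the least weight of a positive factorization.
\end{defn}

Twists with $m=1$ or $m=w-1$ are trivial in $\Mod_w$, but we allow them, with weight one. Every $\beta$ as above has some positive factorization (Lemma~\ref{lem:exists}). So positivity on the sphere has to be a quantitative statement, and the following is such a statement.

\begin{thm}\label{thm:positive}
Let $L\subset S^1\times S^2$ be a knot of winding number $w\ge2$. Suppose that an integral surgery on $L$ is a lens space, or a connected sum of lens spaces. Then the monodromy $\beta$ of $L$ and its inverse have positive factorizations whose weights add up to $2w$. In particular,
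\[
\|\beta\|+\|\beta^{-1}\|\le 2w .
\]
\end{thm}

Thus $\beta$ and $\beta^{-1}$ are positive at the same time, with at most $2w$ Dehn twists between them. The hypothesis cannot be weakened to an L-space surgery. Let $L_n$ be the closure of
\[
\beta_n=(\sigma_4\sigma_3\sigma_2\sigma_1)^2\sigma_4^{2n}\in\Mod_5,\qquad n\ge1 .
\]
Every nontrivial surgery on $L_n$ is an L-space \cite{Gil}, and this family contains infinitely many hyperbolic knots; see \cite[Section~1 and Proposition~2.1]{BS}.

\begin{thm}\label{thm:fails}
We have $\|\beta_n\|\to\infty$. For all large $n$ and every integral surgery $Y$ on $L_n$, one of $Y$ and $-Y$ carries a tight contact structure with no strong symplectic filling.
\end{thm}

A standard way to rule out fillings of an L-space is to show that it bounds no negative definite four-manifold. That method cannot work here, because each $Y$ in Theorem~\ref{thm:fails} bounds a rational homology ball.

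\subsection{Fibered knots and ruled surfaces}

A rationally fibered knot $K\subset Y$ supports a contact structure $\xi_+$ on $Y$ and a contact structure $\xi_-$ on $-Y$. When $K$ is Floer simple, both are tight \cite[Proposition~1.7]{NV}. The theorems above come from asking what happens when both are fillable. The answer does not depend on the genus of the fiber.

\begin{thm}\label{thm:ruled}
Let $K$ be a rationally fibered knot in a rational homology sphere $Y$. Suppose that $(Y,\xi_+)$ and $(-Y,\xi_-)$ have strong symplectic fillings $P_+$ and $P_-$. Let $Z$ be obtained from $P_+\cup_Y P_-$ by surgery on the circle $K$, with either framing. Then $Z$ is a blow-up of an $S^2$-bundle over $S^2$, and the belt sphere of the surgery is a fiber. Moreover, $Z$ has a symplectic form for which this fiber is symplectic and which restricts to a multiple of the given form on each of $P_\pm$.

In particular, $P_+$ and $P_-$ are negative definite with $b_1=0$, and $K$ normally generates $\pi_1(P_+\cup_YP_-)$.
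\end{thm}

\begin{cor}\label{cor:lens}
Theorem~\ref{thm:ruled} applies to every fibered, Floer simple knot in a lens space. This includes the dual of any knot in $S^3$ or $S^1\times S^2$ with an integral lens space surgery.
\end{cor}

Several parts of the argument have precedents. Gay \cite{Gay} built cobordisms with two concave ends by attaching handles along the binding of an open book. The use of a symplectic sphere of square zero to control fillings goes back to McDuff \cite{McD}. Wendl \cite{Wen1} obtained positive factorizations from fillings of planar open books. His method was extended to spinal open books, whose monodromies may permute boundary components, in \cite{LVW,MRW}. Those results treat one orientation at a time and need planar pages. Here the two orientations are treated together, and the sphere is made from two meridian disks of the knot, so the pages need not be planar.

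Our results fall short of a classification. We prove neither the Berge conjecture nor its analogue in $S^1\times S^2$. For recent progress on the latter, see \cite{BS,GLL,LMP}.

\subsection{Notation}
Throughout, $Y$ is an oriented rational homology sphere and $K\subset Y$ is a knot with exterior $M$ and meridian $\mu$. The fibration is $\theta\colon M\to\mathbb R/\mathbb Z$, and a fiber $\Sigma$ is called a page. We orient $\mu$ so that $p=\int_\mu d\theta>0$. All angle coordinates have period one. A positive half twist, or positive Dehn twist, rotates the disk that defines it counterclockwise.

\subsection{Organization}
Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:ruled} proves Theorem~\ref{thm:ruled} and Corollary~\ref{cor:lens}. Section~\ref{sec:positive} proves Theorems~\ref{thm:positive} and~\ref{thm:fails}. Section~\ref{sec:future} lists two questions.

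\section{Background}\label{sec:background}

\subsection{Rational open books}
Orient $K$ coherently with the boundaries of the pages. A contact structure is \emph{supported} by $K$ if it has a contact form $\alpha$ such that $\alpha>0$ along $K$ and $d\alpha$ is a positive area form on the interior of each page. A supported positive contact structure exists and is unique up to isotopy \cite[Theorem~1.7]{BEV}. This defines $\xi_+$ on $Y$. The same oriented pages define $\xi_-$ on $-Y$.

The knot $K$ is \emph{Floer simple} if $\widehat{HFK}(Y,K)$ and $\widehat{HF}(Y)$ have the same rank. This condition does not depend on the orientation of $Y$.

\begin{thm}[{\cite[Theorem~1.1, Propositions~1.2 and~1.7]{NV}}]\label{thm:NV}
If $K$ is fibered and Floer simple, then $\xi_+$ and $\xi_-$ are tight. If $Y$ is an L-space and $K$ has an $S^1\times S^2$ surgery, then $K$ is fibered and Floer simple.
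\end{thm}

Every tight contact structure on a lens space is Stein fillable \cite{Gir,Hon}. A tight contact structure on a connected sum is a connected sum of tight contact structures \cite{Col}. Hence it is Stein fillable when the summands are lens spaces.

\subsection{Holomorphic spheres of square zero}
We use the following form of McDuff's theorem \cite{McD}; see also \cite{Wen2}.

\begin{thm}\label{thm:McDuff}
Let $(Z,\omega)$ be a closed connected symplectic four-manifold and $J$ a tame almost complex structure. Let $F\subset Z$ be an embedded $J$-holomorphic sphere with $F\cdot F=0$.
\begin{itemize}
\item[(1)] A neighborhood of $F$ is foliated by embedded $J$-holomorphic spheres.
\item[(2)] Suppose that every somewhere injective $J$-holomorphic sphere has $c_1\ge1$. Then the $J$-holomorphic curves homologous to $F$ are the fibers of a Lefschetz fibration $\pi\colon Z\to B$ over a closed oriented surface. Each singular fiber consists of two embedded spheres of square $-1$ meeting transversally in one point.
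\end{itemize}
\end{thm}

By the standard transversality theorem, the hypothesis of (2) holds for generic $J$. It also holds for a generic extension of a $J$ prescribed on a closed set, provided that the somewhere injective spheres contained in that set have $c_1\ge1$.

\subsection{Factorizations and quasimorphisms}

\begin{lemma}\label{lem:exists}
Every $\beta\in\Mod_w$ that permutes the marked points cyclically has a positive factorization.
\end{lemma}
\begin{proof}
Some conjugate $\delta$ of $\sigma_1\cdots\sigma_{w-1}$ induces the same permutation as $\beta$, so $\delta^{-1}\beta$ is pure. The pure subgroup is generated by the standard positive Dehn twists $A_{ij}$. The full twist is a product in which each $A_{ij}$ occurs once, and it is trivial in $\Mod_w$. Hence each $A_{ij}^{-1}$ is a product of positive Dehn twists, and so is $\delta^{-1}\beta$.
\end{proof}

A Dehn twist about an essential curve has positive stable commutator length \cite{BBF}. By Bavard duality \cite{Bav}, this gives the following.

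\begin{thm}\label{thm:qm}
There is a homogeneous quasimorphism $f\colon\Mod_5\to\mathbb R$ with $f(\sigma_4^2)\ne0$.
\end{thm}

\section{From fibered knots to ruled surfaces}\label{sec:ruled}

We first construct a symplectic manifold with two concave boundary components. The fillings play no role in this step.

\begin{prop}\label{prop:W}
Let $K\subset Y$ be rationally fibered. Let $W$ be obtained from $[-1,1]\times Y$ by surgery on $\{0\}\times K$, with the framing given by any longitude of $K$. Then $W$ has a symplectic form with the following properties.
\begin{itemize}
\item[(1)] The boundary of $W$ is concave, and consists of $(Y,\xi_+)$ and $(-Y,\xi_-)$.
\item[(2)] The belt sphere $S$ is symplectic and has square zero.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a form on $\mathbb R\times M$.}
Choose a collar $(y_0,y_1]\times T^2$ of $\partial M=\{y=y_1\}$, with $y_0>0$, and angle coordinates $(\phi,\psi)$ on $T^2$. We arrange that:
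\begin{itemize}
\item the $\phi$-circle is $\mu$, and the $\psi$-circle is the given longitude;
\item $d\psi$ is positive on $\partial\Sigma$;
\item $\theta=p\phi+q\psi$ on the collar, for some integer $q$.
\end{itemize}

There is a one-form $\eta$ on $M$ which equals $y\,d\psi$ on the collar and whose differential is positive on every page. On a single page such a form exists, because $y\,d\psi$ has positive integral over the inner boundary of the collar. It extends to nearby pages. The conditions are convex, so the local choices can be patched by a partition of unity in $\theta$.

Extend the collar to $(y_0,\infty)\times T^2$, and extend $\eta$ and $\theta$ by the same formulas. Call the enlarged manifold $\widehat M$. On $\mathbb R\times\widehat M$ set
\[
\omega=d\eta+dt\wedge d\theta .
\]
Then $\omega^2=2\,dt\wedge d\theta\wedge d\eta>0$.

Choose $h_0$ so large that $h_0\,d\theta\wedge d\eta\pm\eta\wedge d\eta>0$ on $M$, and choose $a>h_0$. Over the collar put
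\[
u=p(t+a),\qquad v=y+q(t+a).
\]
In these coordinates
\begin{equation}\label{eq:toric}
\omega=du\wedge d\phi+dv\wedge d\psi .
\end{equation}

\emph{Step 2: the manifold $W$.}
Let $h\colon M\to[0,h_0]$ be a smooth function which equals $h_0$ off the collar and depends only on $y$ on the collar. We require that $h'\le0$, that $h$ vanishes exactly on $\partial M$, and that $h'(y_1)<0$. Extend $h$ by zero over $\{y\ge y_1\}$. Fix $v_*>y_1+2a|q|$, and consider the region
\[
|t|\le a-h,\qquad v\le v_* ,
\]
where the second condition is imposed only over the collar.

Collapse the $\phi$-circles on the faces $t=\pm a$, and collapse the $\psi$-circles on the face $v=v_*$. By \eqref{eq:toric} these are symplectic cuts \cite{Ler}. They turn the part of the region over the collar into a subset of $S^2\times\mathbb C$ with a product symplectic form. Here $(u,\phi)$, with $0\le u\le 2pa$, are cylindrical coordinates on $S^2$, and $(v_*-v,\psi)$ are action-angle coordinates on $\mathbb C$.

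Call the result $W$. It contains the symplectic sphere $S=\{v=v_*\}=S^2\times\{0\}$, which has square zero. Its boundary consists of
\[
Y_+=\{t=-a+h,\ y\le y_1\}\quad\text{and}\quad Y_-=\{t=a-h,\ y\le y_1\}.
\]
Each of these is $M$ with the $\mu$-circles in $\partial M$ collapsed, and so is a copy of $Y$. They are smooth along $K$: since $h'(y_1)<0$, near $K$ each is the graph of $v$ as a smooth function of $u$.

Remove from $W$ the set $S^2\times D^2$, where $D^2\subset\mathbb C$ is a small disk about the origin. What remains is an interval times $M$, together with a thickened solid torus at each end. This is the exterior of $\{0\}\times K$ in $[-1,1]\times Y$, and $S^2\times\{pt\}$ is its linking sphere. So $W$ is the stated surgery, with belt sphere $S$. This proves (2).

\emph{Step 3: the boundary is concave.}
We use a different primitive of $\omega$ at each end:
\[
\lambda_+=\eta+(t+a)\,d\theta,\qquad \lambda_-=\eta+(t-a)\,d\theta .
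\]
Over the collar,
\[
\lambda_+=u\,d\phi+v\,d\psi,\qquad \lambda_-=(u-2pa)\,d\phi+(v-2qa)\,d\psi .
\]
So $\lambda_\pm$ is smooth near $Y_\pm$. Its restriction to $Y_\pm$ is $\alpha_\pm=\eta\pm h\,d\theta$.

Off the collar, $\pm\alpha_\pm\wedge d\alpha_\pm>0$ by the choice of $h_0$. On the collar, away from $K$,
\[
\pm\,\alpha_\pm\wedge d\alpha_\pm=(h-yh')\,d\theta\wedge dy\wedge d\psi>0 .
\]
Along $K$ we have $\alpha_\pm=y_1\,d\psi$, and $d\alpha_\pm$ restricts to the area form $du\wedge d\phi$ on the normal disks. So the contact condition holds there too. Finally, $d\alpha_\pm$ restricts to $d\eta$ on each page. Therefore $\alpha_\pm$ is a positive contact form on $\pm Y$ supported by $K$, and its kernel is $\xi_\pm$.

As boundary components of $W$, the hypersurfaces $Y_+$ and $Y_-$ are oriented as $-Y$ and $Y$. These orientations are opposite to those of $\alpha_+$ and $\alpha_-$. Hence the Liouville fields of $\lambda_\pm$ point into $W$, which proves (1).
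\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
Scale the symplectic form of $P_\pm$ by a small constant and add a piece of the symplectization, so that the induced contact form becomes $\alpha_\pm$. By Proposition~\ref{prop:W},
\[
Z=P_+\cup W\cup P_-
\]
is then a closed symplectic manifold. Both framings of the circle $K$ arise from longitudes of $K$ in $Y$. Theorem~\ref{thm:McDuff} gives a Lefschetz fibration $\pi\colon Z\to B$ having $S$ as a fiber.

We claim that $B$ is a sphere. A page in $\{t=0\}$ extends to a surface whose boundary lies in $\partial(S^2\times D^2)$ and winds $p$ times around $\partial D^2$. Capping it off by a chain in $S^2\times D^2$ gives a class $\Pi\in H_2(W)$ with $\Pi\cdot S=\pm p\ne0$. If $B$ had positive genus, the Poincar\'e dual of $S$ would be a product of two classes in $H^1(Z;\mathbb Q)$. But $H_1(W)$ is a quotient of $H_1(Y)$, so $H^1(W;\mathbb Q)=0$. The product would vanish on $\Pi$, a contradiction.

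Thus $Z$ is a blow-up of an $S^2$-bundle over $S^2$. It is simply connected and has $b^+=1$. Since $\pi_1(Z)$ is the quotient of $\pi_1(P_+\cup_YP_-)$ by the normal closure of $K$, that normal closure is the whole group.

Because $Y$ is a rational homology sphere, $H_i(Z;\mathbb Q)$ is the direct sum of the corresponding groups of $P_+$, $W$ and $P_-$ for $i=1,2$. This gives $b_1(P_\pm)=0$. For $i=2$ the sum is orthogonal, and $S$ and $\Pi$ span an indefinite plane in $H_2(W;\mathbb Q)$. So $P_\pm$ are negative definite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lens}]
By Theorem~\ref{thm:NV}, the structures $\xi_\pm$ are tight, hence Stein fillable. Duals of knots in $S^1\times S^2$ are fibered and Floer simple by the same theorem. A knot in $S^3$ of genus $g$ with a lens space surgery of integral slope $p>0$ is fibered \cite{Ni} and has $p>2g-1$ \cite{Gre}. So its dual is Floer simple \cite{HedB,Ras}.
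\end{proof}

\section{Positivity of spherical braids}\label{sec:positive}

When the pages are planar and the surgery is integral, the pages close up to spheres in $Z$. They belong to a second ruling, for which $S$ is a multisection. The factorizations are read off from this ruling.

\begin{thm}\label{thm:general}
Let $L\subset S^1\times S^2$ be a knot which is a closed $w$-braid, $w\ge2$, with monodromy $\beta$. Let $Y$ be an integral surgery on $L$, with dual knot $K$. If $\xi_+$ and $\xi_-$ are strongly fillable, then $\beta$ and $\beta^{-1}$ have positive factorizations whose weights add up to $2w$.
\end{thm}

\begin{proof}
\emph{Step 1: the second ruling.}
The meridian of $L$ is a longitude of $K$. Use it as the $\psi$-circle in Proposition~\ref{prop:W}, and form $Z=P_+\cup W\cup P_-$. With this choice $p=w$, $q=0$ and $v=y$. Collapsing the $\psi$-circles at $y=v_*$ refills $M$ to $S^1\times S^2$, with core $L$. So for $0<b<a-h_0$, the manifold $W$ contains the neck
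\[
N=\{|t|\le b\}=[-b,b]\times(S^1\times S^2),\qquad S\cap N=[-b,b]\times L .
\]
The hypersurface $\{t=0\}$ splits $Z$ into a part $Z_+$ containing $P_+$ and a part $Z_-$ containing $P_-$. It splits $S$ into two disks.

On $N$ we have $\omega=\Omega+dt\wedge d\theta$, where $\Omega$ extends $d\eta$ and is positive on the spheres $\{\theta=\text{const}\}$. Let $R$ be the vector field on $S^1\times S^2$ with $\iota_R\Omega=0$ and $d\theta(R)=1$. By \eqref{eq:toric}, $R$ is tangent to $L$. Define $J$ on $N$ by setting $J\partial_t=R$ and choosing an $\Omega$-compatible complex structure on the tangent planes of the spheres. Then $t+i\theta$ is holomorphic, and so are the spheres and $S\cap N$. Let $F$ be one of these spheres. It satisfies $F\cdot F=0$ and $F\cdot S=w$.

Extend $J$ to a tame structure on $Z$ that makes $S$ holomorphic and is generic off $N\cup S$. A somewhere injective sphere in $N\cup S$, other than $S$, lies in $N$. The harmonic function $t$ is constant on it, and hence so is $\theta$. So it is one of the spheres above, and has $c_1=2$.

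Theorem~\ref{thm:McDuff}(2) now gives a Lefschetz fibration $\pi\colon Z\to B$ with fiber $F$. On $N$ it is the projection to $(t,\theta)$. By Theorem~\ref{thm:McDuff}(1), we may replace $S$ by a nearby holomorphic sphere that misses the finitely many nodes of singular fibers. This changes $L=S\cap\{t=0\}$ only by a braid isotopy.

\emph{Step 2: the factorizations.}
The intersections of $S$ with the fibers are isolated and positive. At an intersection point of multiplicity $k$, the map $\pi|_S$ has the form $z\mapsto z^k+o(|z|^k)$ in suitable local coordinates. Hence $\pi|_S$ is a branched covering of degree $w$, and $B$ is a sphere. The circle $\pi(\{t=0\})$ divides $B$ into the disks $D_\pm=\pi(Z_\pm)$. The boundary orientation of $D_+$ is the direction of increasing $\theta$, and that of $D_-$ is the opposite. So the monodromies of the pair $(\pi,S)$ around $\partial D_+$ and $\partial D_-$ are $\beta$ and $\beta^{-1}$.

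Each of these is a product of conjugates of local monodromies, taken around the branch values of $\pi|_S$ and the critical values of $\pi$. A local monodromy is a product of the following maps, which have disjoint supports.
\begin{itemize}
\item At a point where $S$ meets the fiber with multiplicity $k$, the $k$ nearby points of $S$ rotate through the angle $2\pi/k$. This map is conjugate to $\sigma_1\cdots\sigma_{k-1}$, a product of $k-1$ positive half twists.
\item If the fiber is singular, with components $E_i$ and $F-E_i$, there is also a positive Dehn twist about the vanishing cycle. This curve separates $m_i=S\cdot E_i$ marked points from the other $w-m_i$. We discard the twist if $m_i\in\{0,w\}$.
\end{itemize}

Each of $S\cap Z_\pm$ is a disk that covers the disk $D_\pm$ with degree $w$. By the Riemann--Hurwitz formula, $\sum(k-1)=w-1$ on each side. So we have positive factorizations of $\beta$ and $\beta^{-1}$, whose weights add up to
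\begin{equation}\label{eq:weight}
\frac1{w-1}\sum_i m_i(w-m_i).
\end{equation}

\emph{Step 3: the weight.}
Blowing down the spheres $E_i$ gives an $S^2$-bundle over $S^2$. Hence $H_2(Z;\mathbb Q)$ has a basis $A,F,E_1,\dots,E_r$ with
\[
A^2=0,\quad A\cdot F=1,\quad A\cdot E_i=0,\quad c_1(A)=c_1(F)=2,\quad c_1(E_i)=1 .
\]
Write $S=wA+xF-\sum m_iE_i$. Since $S$ is an embedded symplectic sphere of square zero, $c_1(S)=2$. The equations $S^2=0$ and $c_1(S)=2$ read
\[
\sum m_i^2=2wx,\qquad \sum m_i=2w+2x-2 .
\]
Eliminating $x$ gives $\sum m_i(w-m_i)=2w(w-1)$. So \eqref{eq:weight} equals $2w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The surgered manifold $Y$ is an L-space, so $L$ is a closed braid \cite{NV,BBL}. By Theorem~\ref{thm:NV}, the structures $\xi_\pm$ supported by the dual knot are tight. Since $Y$ is a connected sum of lens spaces, both are Stein fillable. Now apply Theorem~\ref{thm:general}.
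\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fails}]
Let $f$ be the quasimorphism of Theorem~\ref{thm:qm}, with defect $D$. Being homogeneous, $f$ is constant on conjugacy classes. There are finitely many conjugacy classes of half twists and Dehn twists in $\Mod_5$, so $|f|$ is at most some constant $C$ on all of them.

Each Dehn twist has weight at least one. A positive factorization of $\beta_n$ of least weight therefore has at most $4+\|\beta_n\|$ factors, and
\[
(C+D)\bigl(4+\|\beta_n\|\bigr)\ \ge\ |f(\beta_n)|\ \ge\ n\,|f(\sigma_4^2)|-\bigl|f\bigl((\sigma_4\sigma_3\sigma_2\sigma_1)^2\bigr)\bigr|-D .
\]
Hence $\|\beta_n\|\to\infty$.

Now suppose that $\|\beta_n\|>10$, and let $Y$ be an integral surgery on $L_n$. It is an L-space, so $\xi_+$ and $\xi_-$ are tight by Theorem~\ref{thm:NV}. If both were strongly fillable, Theorem~\ref{thm:general} would give $\|\beta_n\|\le10$, a contradiction.
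\end{proof}

\section{Directions for future research}\label{sec:future}

\subsection{Positivity up to twisting}
The braids $\beta_n$ violate the bound of Theorem~\ref{thm:positive} because of a single large power of a Dehn twist. This may be the only way in which the bound can fail.

\begin{question}
Is there a function $C(w)$ such that every spherical $w$-braid with an L-space surgery is a product of at most $C(w)$ powers of half twists and Dehn twists?
\end{question}

\subsection{Floer simple knots in lens spaces}
Baker, Grigsby and Hedden \cite{BGH} conjectured that Floer simple knots in lens spaces are simple. This would imply the Berge conjecture. Corollary~\ref{cor:lens} places each fibered, Floer simple knot in a standard four-manifold, but it does not determine the hypersurface $Y$ on which the knot lies.

\begin{question}
Let $K$ be a fibered, Floer simple knot in a lens space. Can the ruling of $Z$ be used to find a Heegaard torus that meets $K$ in two points and cuts it into trivial arcs?
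\end{question}

\end{document}
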